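\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\LL{\mathbb L}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Reg}{Reg}

\title{Level sets of log-correlated fields\\ and their chemical distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Li proved that the level sets of the planar Gaussian free field in a box of side $N$ are crossed by paths of length $N^{1+o(1)}$, and asked whether this is universal among log-correlated Gaussian fields. We show that the exponent $1$ is universal among the fields which split into independent scales that are stationary, square-symmetric, positively correlated and of finite range. The kernel may change from scale to scale, and no Markov property is used. We prove that
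\begin{itemize}
\item with high probability, the set where the field exceeds $-C(\log\log N)^7$, which has density $\frac12+o(1)$, crosses any macroscopic rectangle in $N^{1+o(1)}$ steps (Theorem~\ref{main});
\item at any fixed level, with high probability there are paths of diameter $N^{1-o(1)}$ and length $N^{1+o(1)}$ (Corollary~\ref{fixed});
\item this holds for star-scale invariant fields (Corollary~\ref{star}) and for coarse modified branching random walks (Corollary~\ref{mbrw}), whose Liouville first passage exponent is not universal.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Chemical distance.} The \emph{chemical distance} in a random subset of $\ZZ^2$ is the graph distance inside this subset. For critical Bernoulli percolation, crossing a box of side $N$ takes at least $N^{1+c}$ steps~\cite{AB}. Linear or nearly linear bounds are typical of supercritical models, including correlated ones~\cite{DRS,Peretz,Vernotte}.

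\paragraph{The Gaussian free field.} A level set of the planar Gaussian free field (GFF) has asymptotic density $1/2$, and its crossing probabilities do not tend to $1$. Ding and Li~\cite{DL} found that it nevertheless has crossings of length $N^{1+o(1)}$, see Theorem~\ref{DLthm}. Ding and Wirth~\cite{DW} improved the bound to $O(N(\log N)^{1/4})$. Both proofs explore a chemical ball and use the Markov property to express the conditional mean of the field through harmonic measure. For two-sided level sets the exponent is larger than one~\cite{GZ}.

\paragraph{The universality problem.} The last question of~\cite[\S 1.3]{DL} asks whether an analogue of their theorem holds for all log-correlated Gaussian fields. The authors leave both answers open. Their main tool, Makarov's theorem on harmonic measure, seems to apply only to the GFF. Moreover, another metric exponent, that of Liouville first passage percolation, does depend on the choice of the log-correlated field~\cite{DZ}.

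We prove that the chemical exponent equals $1$ for a large class of fields, defined by conditions~(\ref{sym}) to~(\ref{growth}) below. The class contains the fields behind the non-universality of~\cite{DZ}. We know of no earlier bound $N^{1+o(1)}$ for these fields at any level $o(\log N)$. Our answer is a statement about the exponent, and it falls short of a literal extension of Theorem~\ref{DLthm}: to obtain a macroscopic crossing with high probability, we let the level diverge like a power of $\log\log N$. See Remark~\ref{limits}.

\paragraph{Renormalizing the length.} Our induction resembles the bootstrap by which Dewan and Gayet~\cite{DG} prove the positivity of time constants. They carry an estimate on annuli from small scales to large ones. The bound on the failure probability is recovered unchanged at each step, since weak dependence beats the number of positions of the small annuli. Only the constant in the estimate deteriorates, and the scales are chosen so that the accumulated loss is affordable.

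Here we seek an upper bound. The new difficulty is that a small annulus sits at a random height, given by the coarse part of the field, and that low annuli are much more expensive than high ones. We therefore propagate a bound $e^{g(h)}$ on the length, where $g$ is a convex function of the height $h$. If $-\xi$ is the slope of $g$, then to first order the coarse path has to be cheap for the weight $e^{-\xi\phi}$. Such a path exists for every $\xi$, by the symmetry $\phi\mapsto-\phi$ and an inequality of Besicovitch. This replaces Makarov's theorem. What is lost at each step is essentially the curvature of $g$.

Several ingredients are borrowed. Self-duality under $\phi\mapsto-\phi$ was used for effective resistances in~\cite{BDG}. Lemma~\ref{conc} combines the averaging trick of~\cite{BKS} with hypercontractivity~\cite{Chatterjee}; see~\cite{MRV} for a similar argument on percolation thresholds. The dichotomy in Proposition~\ref{cheap} is adapted from Tassion~\cite{Tassion}. Covering a path by good annuli of varying sizes, as in Proposition~\ref{comparison}, comes from the theory of Liouville metrics~\cite{GM,DGw}.

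\paragraph{Open questions.}
\begin{itemize}
\item Does Theorem~\ref{main} hold at a large constant level? A first step would be to remove the factor $\sqrt{\log K}$ from Lemma~\ref{conc}.
\item Can one dispense with symmetry or positive correlations?
\end{itemize}

\paragraph{Structure of the paper.} Section~\ref{statements} contains the results and their assumptions, and Section~\ref{apps} the examples. The general results are proved in Section~\ref{proofs}. The assumptions are checked for the examples in Section~\ref{proofapps}.

\section{Statement of the general results}\label{statements}

\subsection{The Gaussian free field}

The following two theorems are recalled for comparison only. Let $V_N$ be the box of side $N$ centered at the origin. Let $D_{N,\lambda}$ be the graph distance in the set where the Dirichlet GFF on $V_N$ is at least $-\lambda$.

\begin{thm}\cite[Theorem 1]{DL}\label{DLthm}
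For $0<\alpha<\beta<1$ and $\chi>1/2$ there are $c,\lambda_0>0$ such that for all $\lambda\ge\lambda_0$ and $N\geq 1$,
$$\PP\big[D_{N,\lambda}(\partial V_{\alpha N},\partial V_{\beta N})\ge Ne^{(\log N)^\chi}\big]\le c^{-1}\big(e^{-c\lambda^2}+N^{-20}\big).$$
\end{thm}

\begin{thm}\cite{DW}
For fixed $\lambda,\alpha,\beta$, the same distance is $O(N(\log N)^{1/4})$ with probability bounded away from zero.
\end{thm}

\subsection{Fields with a scale decomposition}

Let $(\psi_j)_{j\ge0}$ be independent centered continuous stationary Gaussian fields on $\RR^2$, and write
$$\EE[\psi_j(x)\psi_j(y)]=\kappa_j(2^j(x-y)),\qquad \phi_{i,k}=\sum_{i\le j<k}\psi_j,\qquad \phi_k=\phi_{0,k}.$$
Put $N=2^n$ and $\LL_n=2^{-n}\ZZ^2$. The discrete field we study is the restriction of $\phi_n$ to $\LL_n$. An edge of $\LL_n$ is \emph{$\lambda$-open} if $\phi_n\ge-\lambda$ at both its ends.

Let $R=[0,a]\times[0,b]$, where $a,b$ are positive dyadic numbers. We denote by $D_n(R,\lambda)$ the least number of edges of a $\lambda$-open path in $R$ from the left side to the right side. It is infinite if there is no such path, and it is always at least $aN$.

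\begin{thm}\label{main}
Assume conditions~(\ref{sym}) (symmetry), (\ref{range}) (positivity and finite range), (\ref{reg}) (regularity) and~(\ref{growth}) (growth). There is $C=C(\Gamma,R)$ such that for $n\ge C$ and $(\log n)^7\le\lambda\le\sqrt n$,
$$\PP\Big[D_n(R,\lambda)>N^{1+C\lambda^{-1/7}}\Big]\le C\exp(-\lambda^{2/7}).$$
In particular, for any sequence $\lambda_n\ge(\log n)^7$,
$$\frac{\log D_n(R,\lambda_n)}{\log N}\longrightarrow1\quad\text{in probability}.$$
\end{thm}

A crossing of a thin rectangle contains a crossing of an annulus, so the same bound holds for the quantity in Theorem~\ref{DLthm}.

\paragraph{Fixed levels.} The theorem has two consequences at a level which does not depend on $N$.

\begin{cor}\label{fixed}
Under the same conditions, fix $\lambda\in\RR$. There is $C=C(\Gamma,R)$ for which the following hold.
\begin{enumerate}
\item With probability tending to one, $[0,1]^2$ contains a $\lambda$-open path of at most $N^{1+C/\log n}$ edges whose ends are at least $Ne^{-(\log n)^{15}}$ lattice steps apart.
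\item For large $n$, $\ \PP[D_n(R,\lambda)\le N^{1+C/\log n}]\ge\exp(-C(\log n)^{14})$.
\end{enumerate}
\end{cor}

\begin{rem}\label{limits}
The standard deviation of $\phi_n$ is of order $\sqrt n$. The level $(\log n)^7$ thus changes the density of the level set only by $n^{-1/2+o(1)}$. Still, we do not prove that the probability in the second assertion of Corollary~\ref{fixed} is bounded away from zero, as it is for the GFF. Nor do we treat fields for which only the covariance up to $O(1)$ is known. The powers of $\log n$ have not been optimized.
\end{rem}

\subsection{Assumptions}

\paragraph{Notations.} We write $|x|$ for the sup norm and $B(z,r)$ for the closed square $\{x:|x-z|\le r\}$. Lengths of paths are Euclidean.

\paragraph{Conditions.} There is $\Gamma\ge1$ such that the following hold for all $j$.
\begin{enumerate}
\item\label{sym} (Symmetry) $\kappa_j$ is invariant under the symmetries of the square $B(0,1)$.
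\item\label{range} (Positivity and finite range) $\kappa_j\ge0$, and $\kappa_j(x)=0$ for $|x|\ge1$.
\item\label{reg} (Regularity) $\kappa_j(0)\le\Gamma$, and $\kappa_j(0)-\kappa_j(x)\le\Gamma|x|$ for all $x$.
\item\label{growth} (Growth) For all $i\le k$, $\ \sum_{i\le j<k}\kappa_j(0)\ge(k-i)/\Gamma-\Gamma$.
\end{enumerate}
We call such a sequence $(\psi_j)$ \emph{admissible}.

\paragraph{Comments on the conditions.}
\begin{itemize}
\item Under conditions~(\ref{range}) and~(\ref{reg}), the field is log-correlated as soon as $\sum_{j<k}\kappa_j(0)=k\log2+O(1)$. That is, for $|x-y|\le1$,
$$\Cov(\phi_n(x),\phi_n(y))=-\log\max(|x-y|,1/N)+O(1).$$
Condition~(\ref{growth}) then holds automatically.
\item The kernels at different scales are unrelated, and some may vanish.
\item For $z\in\RR^2$ and $i\ge0$, the \emph{zoomed} sequence $(\psi_{i+j}(z+2^{-i}\,\cdot))_{j\ge0}$ is admissible with the same $\Gamma$. All our estimates are uniform over admissible sequences, so they apply to zoomed ones.
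\item By Pitt's theorem~\cite{Pitt}, increasing functions of a Gaussian vector with non-negative covariances are positively correlated. By approximation on finite grids, this extends to closed increasing events for the continuous field $\phi_K$. We refer to it as the FKG inequality.
\end{itemize}

\section{Applications}\label{apps}

\subsection{Star-scale invariant fields}

Let $k:\RR^2\to\RR_+$ be a Lipschitz positive definite function with $k(0)=1$. Assume that it vanishes for $|x|\geq1$ and has the symmetries of the square. The \emph{star-scale invariant field} with seed $k$, cut off at distance $1/N$, has covariance
$$\int_0^{\log N}k\big(e^s(x-y)\big)\,ds .$$

\begin{cor}\label{star}
Theorem~\ref{main} and Corollary~\ref{fixed} hold for this field.
\end{cor}

\subsection{Coarse modified branching random walks}

Fix an integer $q\ge1$. For each multiple $j$ of $q$, let $\psi_j(x)$ be the integral of an independent white noise over the square $B(x,2^{-j-1})$, normalized to have variance $q\log2$. For other $j$, let $\psi_j=0$. This is the planar version of the $2^q$-coarse modified branching random walk. Ding and Zhang~\cite{DZ} used this family, with $q$ large, to show that the exponent of first passage percolation with weights $e^{\gamma\phi_n}$ is not universal.

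\begin{cor}\label{mbrw}
For every $q$, Theorem~\ref{main} and Corollary~\ref{fixed} hold for this field. In particular its chemical exponent does not depend on $q$.
\end{cor}

\section{Proof of the general theorems}\label{proofs}

Constants $c,C,C_0,\dots$ depend only on $\Gamma$, and on $R$ when a rectangle is involved. The integer $n$ is large in terms of these constants. We fix $u\in[\log n,n^{1/14}]$ and set
$$p=e^{-u^2},\qquad \ell=2u^3,\qquad r=u^5,\qquad H=u^6.$$
We use the annuli
\begin{gather*}
A(z,i)=\{x:2^{-i}\le|x-z|\le2^{1-i}\},\qquad A=A(0,0),\\
A^\circ=\{4/3\le|x|\le5/3\},\qquad A^-=\{1.4\le|x|\le1.6\}.
\end{gather*}
A \emph{circuit} in an annulus is a simple closed polygonal path in it which surrounds its center. A \emph{barrier} of $A(z,i)$ is a subset of $A(z,i)$ which meets every continuous path from $B(z,2^{-i})$ to $\partial B(z,2^{1-i})$.

\subsection{Regularity}

\begin{lem}\label{regul}
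There is $C_0\geq1$ such that, for each $K\ge1$, the following hold on an event $\Reg_K$ of probability at least $1-e^{-K}$.
\begin{enumerate}
\item $|\phi_m|\le C_0K$ on $B(0,3)$ for all $m\le K$.
\item $|\phi_K(x)-\phi_K(y)|\le C_0K(2^K|x-y|)^{1/4}$ if $x\in B(0,3)$ and $|x-y|\le2^{-K}$.
\item $\sum_{i\le K}\osc_{B(z,2^{1-i})}\phi_i\le C_0K$ for all $z\in\LL_K\cap B(0,3)$.
\end{enumerate}
Moreover $\EE[\osc_{B(0,2^{1-i})}\phi_i]\le C$ for all $i$.
\end{lem}

\begin{proof}
Let $Z_j(z)$ be the sum of the sup norm and the $\frac14$-H\"older seminorm of $\psi_j(z+2^{-j}\,\cdot)$ on $B(0,1)$. By condition~(\ref{reg}) (regularity), Kolmogorov's criterion and Fernique's theorem,
\begin{equation}\label{fernique}
\EE e^{Z_j(z)}\le C.
\end{equation}
These variables are independent in $j$. By Markov's inequality and a union bound, with probability at least $1-e^{-K}$ we have $\sum_{j<K}Z_j(z)\le CK$ for all $z\in\LL_K\cap B(0,3)$. This gives the first two assertions. The other two follow from
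$$\osc_{B(z,2^{1-i})}\phi_i\le C\sum_{j<i}2^{(j-i)/4}Z_j(z).\qedhere$$
\end{proof}

\subsection{Cheap circuits}

For $\xi>0$, $K\ge0$ and a family $\mathcal G$ of polygonal paths, put
$$W(\mathcal G)=\inf_{\gamma\in\mathcal G}\int_\gamma e^{-\xi\phi_K}.$$
The integral is taken with respect to arc length, and we call it the \emph{weight} of $\gamma$. Let $\mathcal C^\circ$ and $\mathcal C^-$ be the families of circuits in $A^\circ$ and $A^-$. This subsection proves the following proposition. It is essential that it is uniform in $\xi$.

\begin{prop}\label{cheap}
For every admissible sequence, $0\le K\le n$ and $\xi>0$,
$$\PP\big[W(\mathcal C^\circ)\le e^{(1+\xi)u^3}\big]\ge1-p/10 .$$
\end{prop}

We need two lemmas. The first is the source of the exponent $1$.

\begin{lem}\label{besi}
Let $S$ be a square with sides parallel to the axes and area at most one. Let $\mathcal H$ be the family of its left-right crossings. Then $\PP[W(\mathcal H)\le1]\ge1/2$.
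\end{lem}

\begin{proof}
Let $W'$ be the infimum of $\int_\gamma e^{+\xi\phi_K}$ over the top-bottom crossings of $S$. The following argument is that of Besicovitch's inequality~\cite{Besicovitch}. Let $f_1(x)$ be the distance in $S$ from $x$ to the left side for the density $e^{-\xi\phi_K}$. Let $f_2(x)$ be the distance to the bottom side for the density $e^{\xi\phi_K}$. These functions are Lipschitz, and their Euclidean gradients are bounded almost everywhere by the respective densities. Hence $|\det D(f_1,f_2)|\le1$.

By the Poincar\'e--Miranda theorem, the image of $(f_1,f_2)$ contains $[0,W(\mathcal H)]\times[0,W']$. The area formula gives $W(\mathcal H)W'\le1$. Finally, $W'$ has the same law as $W(\mathcal H)$, by a quarter turn and the symmetry $\phi_K\mapsto-\phi_K$.
\end{proof}

The second lemma turns a positive probability into a high one, if some vertical slack is allowed. Let $e_2=(0,1)$ and $\mathcal G^\alpha=\{\gamma+te_2:\gamma\in\mathcal G,\ |t|\le\alpha\}$.

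\begin{lem}\label{conc}
Let $\mathcal G$ be a non-empty family of paths in a bounded set, with diameters bounded away from zero. For $K\ge1$, $0<\alpha\le1$, $w>0$ and $v\ge0$,
$$\PP[W(\mathcal G)\le w]\cdot\PP[W(\mathcal G^\alpha)\ge we^{\xi v}]\le Ce^{-cv/\sigma},\qquad\text{where }\sigma^2=\log(2K/\alpha).$$
\end{lem}

\begin{proof}
For a continuous function $f$, put
$$F(f)=-\frac1\xi\log\inf_{\gamma\in\mathcal G^{\alpha/2}}\int_\gamma e^{-\xi f}.$$
Then $F$ is non-decreasing, and $F(f+s)=F(f)+s$ for constants $s$. Let $\bar F$ be the average of $F(\phi_K(\cdot+te_2))$ over the $2^K$ values $t=k\alpha2^{-K-1}$, $0\le k<2^K$. For each such $t$ we have $\mathcal G\subset\mathcal G^{\alpha/2}+te_2\subset\mathcal G^\alpha$, so that
$$-\tfrac1\xi\log W(\mathcal G)\le\bar F\le-\tfrac1\xi\log W(\mathcal G^\alpha).$$
Put $Y=\bar F-\EE\bar F$. Depending on the value of $\EE\bar F$, one of the two events of the statement is contained in $\{|Y|\ge v/2\}$. It therefore suffices to prove that
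\begin{equation}\label{moments}
\|Y\|_{2k}\le Ck\sigma\qquad\text{for all integers }k\ge2 .
\end{equation}

We may assume that $F$ is a smooth function of finitely many values of $f$. Indeed, replace $f$ by its bilinear interpolation on a fine grid and mollify in the grid values. This preserves the two properties of $F$, and (\ref{moments}) passes to the limit by dominated convergence.

The gradient of $F$ is then a probability measure on a finite subset of the plane, and so is the gradient $\mu$ of $\bar F$. By stationarity, $\EE\mu$ is the average of the translates by $te_2$ of a single probability measure. Let $\mathcal D_j$ be the partition of the plane into half-open dyadic squares of side $2^{-j}$. Counting the values of $t$ in an interval of length $2^{-j}$, we get
$$\EE\mu(Q)\le\delta_j:=\min(1,3\cdot2^{-j}/\alpha)\qquad\text{for }Q\in\mathcal D_j,\ j<K.$$

Let $P_t$ be the Ornstein--Uhlenbeck semigroup of the underlying Gaussian vector. Gaussian integration by parts (see~\cite{NV}) gives $\EE Y^{2k}=(2k-1)\EE[Y^{2k-2}G]$, where
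$$G=\int_0^\infty e^{-t}\sum_{x,y}\Cov(\phi_K(x),\phi_K(y))\,\mu(x)\,P_t\mu(y)\,dt .$$
By H\"older's inequality, $\|Y\|_{2k}^2\le2k\|G\|_k$. By conditions~(\ref{range}) and~(\ref{reg}),
$$0\le G\le9\Gamma\sum_{j<K}\int_0^\infty e^{-t}\max_{Q\in\mathcal D_j}P_t\mu(Q)\,dt .$$
Nelson's inequality~\cite{Nelson} states that $\|P_tX\|_k\le\|X\|_{k'}$ for $k'=1+(k-1)e^{-2t}$. Since $0\le\mu(Q)\le1$ and $\sum_Q\mu(Q)=1$,
$$\EE\max_{Q}(P_t\mu(Q))^k\le\sum_Q(\EE\mu(Q))^{k/k'}\le\delta_j^{k/k'-1}.$$
As $1/k'-1/k\ge(1-e^{-t})/(2k)$, we obtain
$$\|G\|_k\le C\sum_{j<K}\int_0^1\delta_j^{s/(2k)}ds\le C\sum_{j<K}\min\Big(1,\frac{2k}{\log(1/\delta_j)}\Big)\le Ck\sigma^2 .$$
This proves~(\ref{moments}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cheap}]
Fix $\xi$. Let $w_*$ be the least $w$ such that $\PP[W(\mathcal C^-)\le w]\ge1/2$ for all admissible sequences and all $K\le n$. It is finite by Lemma~\ref{regul}. We first show that
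\begin{equation}\label{wstar}
w_*\le w_0:=n^{C}\exp\big(C\xi(\log n)^{3/2}\big).
\end{equation}
Put $j=\lceil C_1\log n\rceil$ and $\alpha=2^{-j}$, where $C_1$ is chosen below. Fix a sequence and $K\le n$. If $K\le j$, then by Lemma~\ref{regul} the circuit $\partial B(0,3/2)$ has weight at most $12e^{C_0\xi j}\le w_0$ with probability at least $1/2$.

Assume now that $K>j$. Let $s=1/100$ and $S=[-s,0]\times[-s/2,s/2]$. Split the left-right crossings of $S$ into three families $\mathcal H_+$, $\mathcal H_0$, $\mathcal H_-$, according to whether their right end has height in $[\alpha,s/2]$, $[-\alpha,\alpha]$ or $[-s/2,-\alpha]$. By Lemma~\ref{besi} and reflection, one of the following two cases holds.

\smallskip\noindent\emph{Case 1: $\PP[W(\mathcal H_+)\le1]=\PP[W(\mathcal H_-)\le1]\ge1/8$.}
Let $\mathcal B$ be the family of paths in $S$ from $\{0\}\times[\alpha,s/2]$ to $\{0\}\times[-s/2,-\alpha]$. The union of a path of $\mathcal H_+$, a path of $\mathcal H_-$ and a top-bottom crossing of $S$ contains a path of $\mathcal B$. By Lemma~\ref{besi} and the FKG inequality, $\PP[W(\mathcal B)\le3]\ge2^{-7}$.

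Place $M\le C/\alpha$ rotated and translated copies of the family $\mathcal B^{\alpha/2}$ along the four sides of $\partial B(0,3/2)$, on the inner side. We take their centers at most $\alpha$ apart and include the corners. By Lemma~\ref{conc}, with $\sigma\le C\sqrt{\log n}$ and $v=Cj\sigma$, each copy contains a path of weight at most $3e^{\xi v}$ with probability at least $1-1/(2M)$.

Suppose that all these paths exist. Consider any path from the origin, stopped at its first point $y$ on $\partial B(0,3/2)$. The point $y$ lies between the two ends of one of the chosen paths. Both paths stay in the half-plane bounded by the corresponding side, and the chosen one stays within distance $s$ of that side. Hence they meet. The union of the chosen paths, which lies in $A^-$, therefore contains a circuit. Thus $W(\mathcal C^-)\le3Me^{\xi v}\le w_0$ with probability at least $1/2$.

\smallskip\noindent\emph{Case 2: $\PP[W(\mathcal H_0)\le1]\ge1/4$.}
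By condition~(\ref{growth}) (growth), $\Var\phi_j(0)\ge j/(2\Gamma)$. Together with the last assertion of Lemma~\ref{regul}, this shows that with probability at least $1/10$,
$$\phi_j\ge v_j:=\sqrt{j/(2\Gamma)}-C\qquad\text{on }B(0,2\alpha).$$
The field $\phi_{j,K}$ is independent of $\phi_j$, and the definition of $w_*$ applies to it after zooming. So with probability at least $1/20$, the infimum of the weights of the circuits in $\alpha A^-$ is at most $\alpha w_*e^{-\xi v_j}$.

Such a circuit links any path of $\mathcal H_0$ to any path of the mirror image of $\mathcal H_0$ in the vertical axis. Let $\mathcal R$ be the family of left-right crossings of $[-s,s]\times[-s/2,s/2]$. By the FKG inequality,
$$\PP\big[W(\mathcal R)\le2+\alpha w_*e^{-\xi v_j}\big]\ge1/320 .$$
At each point of $\frac s4\ZZ^2\cap\partial B(0,3/2)$, place a horizontal and a vertical copy of $\mathcal R^{s/10}$. A horizontal path and a vertical path with equal or neighboring centers intersect. So any choice of one path in each copy contains a circuit in $A^-$. The number of copies is bounded, and Lemma~\ref{conc} shows that with probability at least $1/2$,
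$$W(\mathcal C^-)\le C_2e^{C_2\xi\sqrt{\log n}}\big(2+\alpha w_*e^{-\xi v_j}\big).$$
Here $C_2$ does not depend on $C_1$. Choose $C_1$ so that $v_j\ge C_2\sqrt{\log n}$. For large $n$ we have $C_2\alpha\le1/2$, and the right-hand side is at most $w_0/2+w_*/2$.

\smallskip
Taking the supremum over sequences and over $K$ gives $w_*\le\max(w_0,(w_0+w_*)/2)$, which is~(\ref{wstar}). To conclude, note that the proposition is trivial for $K=0$, and that $(\mathcal C^-)^{1/20}\subset\mathcal C^\circ$. Apply Lemma~\ref{conc} with $w=w_0$ and $v=u^3/2$. Since $u\geq\log n$, we have $w_0e^{\xi v}\le e^{(1+\xi)u^3}$, and the failure probability is at most $C\exp(-cu^{5/2})\le p/10$.
\end{proof}

\begin{cor}\label{level}
For $0\le K\le n$, with probability at least $1-p/10$ there is a circuit in $A^\circ$ on which $\phi_K>-\ell$. The same holds with $\phi_K<\ell$.
\end{cor}

\begin{proof}
By Fatou's lemma, with probability at least $1-p/10$ the event of Proposition~\ref{cheap} occurs for infinitely many integers $\xi$. Suppose that every circuit has a point where $\phi_K\le-2u^3$. By uniform continuity there is $\eta>0$, independent of $\xi$, such that every circuit has weight at least $\eta e^{3\xi u^3/2}$. For large $\xi$ this is a contradiction. The second assertion follows by symmetry.
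\end{proof}

\subsection{The bound on the chemical distance}

For $h\le2C_0n$, define the convex decreasing function
\begin{equation}\label{defg}
g(h)=10n\,e^{-h/H}+\frac{3C_0n-h}{u}.
\end{equation}
We will deduce Theorem~\ref{main} from the next proposition.

\begin{prop}\label{key}
There is a constant $\Lambda$ with the following property. For every admissible sequence, $0\le m\le n$ and $h\in[r,2C_0n]$, with probability at least $1-p$ the annulus $A$ has a barrier made of $h$-open edges of $\LL_m$, of total length at most
$$\exp\big(\Lambda m/u+g(h)\big).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $u=\lambda^{1/7}$. Fix $i$ depending only on $R$, such that $a,b/2\in2^{-i}\ZZ$ and $2^{1-i}<b/4$. Consider the annuli $A(z,i)$ centered at the points $z\in\LL_i$ of the segment $[0,a]\times\{b/2\}$. By~(\ref{fernique}), $\phi_i\ge-u^2$ on all of them with probability at least $1-Cp$.

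Apply Proposition~\ref{key} to the zoomed sequences, with $m=n-i$ and $h=u^7-u^2$. Note that $g(h)\le Cn/u$. With probability at least $1-Cp$, each annulus has a barrier of $\lambda$-open edges of $\LL_n$, of length at most $e^{Cn/u}$. The union of these barriers meets every top-bottom path of $R$. By planar duality it contains a left-right crossing of $R$, which has at most $CNe^{Cn/u}\le N^{1+C'/u}$ edges.

The last assertion follows, since $D_n(R,\lambda)$ is non-increasing in $\lambda$ and at least $aN$.
\end{proof}

Proposition~\ref{key} is proved by induction on $m$. The step from small annuli to a large one is provided by the following comparison. For a circuit $\gamma$ in $A^\circ$, put
$$\mathcal Z(\gamma)=\{z\in\LL_K:B(z,2^{-K-1})\cap\gamma\ne\emptyset\}.$$
This set has at most $25\cdot4^K$ points.

\begin{prop}\label{comparison}
Let $2u^2\le K\le n$ and $w=\lfloor K/u\rfloor$. Let $I$ be the set of even integers in $[K-w,K]$. For $z\in\LL_K\cap B(0,2)$ and $i\in I$, let $E_{z,i}$ be an event of probability at least $1-\sqrt p$, determined by the restrictions of $(\psi_j)_{j\ge i}$ to $A(z,i)$.

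With probability at least $1-p/2$, there are indices $i(z)\in I$ such that all the events $E_{z,i(z)}$ occur and, with $x_z=\phi_{i(z)}(z)$, the following hold.
\begin{enumerate}
\item[(i)] $\phi_{i(z)}\ge x_z-\ell$ on $A(z,i(z))$.
\item[(ii)] For every circuit $\gamma$ in $A^\circ$ and $z\in\mathcal Z(\gamma)$, we have $x_z\ge\min_\gamma\phi_K-2\ell$.
\item[(iii)] For every circuit $\gamma$ in $A^\circ$ and $\xi>0$,
$$\sum_{z\in\mathcal Z(\gamma)}2^{-K}e^{-\xi x_z}\le CK^44^we^{3\xi\ell}\int_\gamma e^{-\xi\phi_K}.$$
\item[(iv)] For every circuit $\gamma$ in $A^\circ$, any union over $z\in\mathcal Z(\gamma)$ of barriers of the annuli $A(z,i(z))$ is a barrier of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $(z,i)$ \emph{good} if $E_{z,i}$ occurs and $A(z,i)$ contains a circuit on which $\phi_{i,K}<\ell$. By Corollary~\ref{level} and zooming, this fails with probability at most $2\sqrt p$.

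If $i<i'\le j$ with $i,i'\in I$, the annuli $A(z,i)$ and $A(z,i')$ are at distance at least $2^{-i-1}\ge2^{-j}$. By condition~(\ref{range}) (finite range), for fixed $z$ the events ``$(z,i)$ is good'' are therefore independent. Since $|I|\ge K/(3u)$, the probability that for some $z$ at least half of the indices are not good is at most
$$25\cdot4^K\,2^{|I|}(2\sqrt p)^{|I|/2}\le25\cdot4^Ke^{-Ku/15}\le e^{-K}.$$
Assume that this does not happen and that $\Reg_K$ occurs. This has probability at least $1-2e^{-K}\ge1-p/2$.

On $\Reg_K$, for each $z$ the oscillation of $\phi_i$ on $B(z,2^{1-i})$ exceeds $\ell$ for at most $C_0K/\ell<|I|/2$ indices $i\in I$. So we can choose a good index $i(z)$ for which this oscillation is at most $\ell$. This gives (i).

Let $z\in\mathcal Z(\gamma)$. The circuit $\gamma$ crosses $A(z,i(z))$, so it meets the circuit on which $\phi_{i(z),K}<\ell$. At an intersection point $y$ we have $\phi_K(y)\le x_z+2\ell$. This gives (ii).

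By the second property of $\Reg_K$, we have $\phi_K\le x_z+3\ell$ on $B(y,2^{-K}K^{-4})$. The circuit $\gamma$ has length at least $2^{-K}K^{-4}$ in this square. Therefore
$$\int_{\gamma\cap B(z,3\cdot2^{w-K})}e^{-\xi\phi_K}\ge2^{-K}K^{-4}e^{-\xi(x_z+3\ell)}.$$
Each point belongs to at most $C4^w$ of the squares $B(z,3\cdot2^{w-K})$, $z\in\LL_K$. Summing over $z$ gives (iii).

Finally, since $K$ is large, the squares $B(z,2^{1-i(z)})$ with $z\in\mathcal Z(\gamma)$ lie in the interior of $A$. A path from $B(0,1)$ to $\partial B(0,2)$ meets $\gamma$. It thus enters $B(z,2^{-i(z)})$ for some $z\in\mathcal Z(\gamma)$, and later leaves $B(z,2^{1-i(z)})$. This gives (iv).
\end{proof}

To start the induction, we need barriers on the lattice, with no control on their length.

\begin{lem}\label{start}
For every admissible sequence and $0\le m\le n$, with probability at least $1-p$ the annulus $A$ has a barrier made of $r$-open edges of $\LL_m$.
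\end{lem}

\begin{proof}
We prove this by induction on $m$, with $r$ replaced by $h_m=\ell(1+4\log_2(m+1))\le r$.

If $m<2u^2$, take the barrier $\partial B(0,1)$. It is open if $m=0$. Otherwise it fails to be $\ell$-open with probability at most $2^{m+3}\exp(-\ell^2/(2\Gamma m))\le p$.

If $m\ge2u^2$, apply Proposition~\ref{comparison} with $K=m$. Let $E_{z,i}$ be the event that $A(z,i)$ has a barrier made of edges of $\LL_m$ at whose ends $\phi_{i,m}\ge-h_w$. As $m-i\le w<m$, the induction hypothesis for the zoomed sequence gives $\PP[E_{z,i}]\ge1-p$.

Let $\gamma$ be a circuit in $A^\circ$ on which $\phi_m>-\ell$, as in Corollary~\ref{level}. By (i) and (ii), the barriers attached to the points of $\mathcal Z(\gamma)$ are $(h_w+4\ell)$-open, and $h_w+4\ell\le h_m$. By (iv), their union is a barrier of $A$. The failure probability is at most $p/2+p/10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
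We argue by induction on $m$, simultaneously for all $h$ and all admissible sequences. Given $h$, put
$$\xi=-g'(h)=\frac{10n}He^{-h/H}+\frac1u,\qquad K=\lfloor\xi r\rfloor .$$
Then $K\ge u^4/2$ and $K\le\xi r\le2K$. Consequently,
\begin{equation}\label{errors}
\ell+\xi(\ell+1)+\log K\le CK/u .
\end{equation}
In what follows, the constants $C$ do not depend on $\Lambda$.

\smallskip\noindent\emph{The easy cases.} If $h\ge C_0n$, then on $\Reg_n$ the barrier $\partial B(0,1)$ is $h$-open. Its length is $8\le e^{g(h)}$.

If $h\le4r$ or $m\le K$, we use Lemma~\ref{start}. The edges of $\LL_m$ in $A$ have total length at most $40\cdot2^m$, and we claim that this is at most $e^{g(h)}$. If $h\le4r$, it follows from $g(h)\ge5n$. If $m\le K$, it follows from
$$\log(40\cdot2^m)\le K\le\xi r=\frac{10n}ue^{-h/H}+u^4\le g(h).$$
This covers in particular $m=0$. From now on $4r<h<C_0n$ and $K<m$.

\smallskip\noindent\emph{The small annuli.} We apply Proposition~\ref{comparison} to the following events $E_{z,i}$: for every integer $h'\in[r,2C_0n]$, the annulus $A(z,i)$ has a barrier made of edges of $\LL_m$ at whose ends $\phi_{i,m}\ge-h'$, of length at most
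$$2^{-i}\exp\big(\Lambda(m-i)/u+g(h')\big).$$
Since $z\in\LL_K\subset\LL_m$ and $i\geq1$, the induction hypothesis applies to the zoomed sequence. It gives $\PP[E_{z,i}]\ge1-2C_0np\ge1-\sqrt p$.

With probability at least $1-p$, the conclusions of Proposition~\ref{comparison} and the event of Proposition~\ref{cheap} all hold. We work on this event.

\smallskip\noindent\emph{The coarse path.} Let $\gamma$ be a circuit in $A^\circ$ with $\int_\gamma e^{-\xi\phi_K}\le e^{(1+\xi)\ell}$, and let $\mathcal Z=\mathcal Z(\gamma)$. By (iii) and~(\ref{errors}),
$$\sum_{z\in\mathcal Z}2^{-K}e^{-\xi x_z}\le e^{CK/u}.$$
Each single term obeys this bound, so $-\xi x_z\le K(\log2+C/u)\le\xi r$. That is, $x_z\ge-r$. Put $y_z=\min(x_z,r)\in[-r,r]$. Since $|\mathcal Z|\le25\cdot4^K$ and $\xi r\ge K$, we also have
\begin{equation}\label{sum}
\sum_{z\in\mathcal Z}2^{-K}e^{-\xi y_z}\le e^{CK/u}+25\cdot2^Ke^{-K}\le e^{C'K/u}.
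\end{equation}

\smallskip\noindent\emph{The barrier.} For $z\in\mathcal Z$, put
$$h_z=\lfloor h+y_z-\ell\rfloor\in[h-2r,h+r]\subset[r,2C_0n],$$
and take the barrier given by $E_{z,i(z)}$ for $h'=h_z$. By (i), at the ends of its edges
$$\phi_m=\phi_{i(z)}+\phi_{i(z),m}\ge x_z-\ell-h_z\ge-h .$$
By (iv), the union of these barriers is an $h$-open barrier of $A$.

\smallskip\noindent\emph{Its length.} On $[h-2r,h+r]$ we have $0\le g''\le e^{2r/H}\xi/H\le2\xi/H$. Taylor's formula, the identity $r/H=1/u$ and~(\ref{errors}) give
$$g(h_z)\le g(h)-\xi(h_z-h)+\frac{4\xi r^2}H\le g(h)-\xi y_z+\frac{CK}u .$$
Recall that $i(z)\ge K-w\ge K/2$ and $w\le K/u$. By~(\ref{sum}), the total length is at most
$$2^w\sum_{z\in\mathcal Z}2^{-K}\exp\Big(\frac{\Lambda(m-K/2)}u+g(h_z)\Big)\le\exp\Big(\frac{\Lambda m}u+g(h)+\Big(C_3-\frac\Lambda2\Big)\frac Ku\Big),$$
where $C_3$ does not depend on $\Lambda$. The choice $\Lambda=2C_3$ closes the induction.
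\end{proof}

\subsection{Fixed levels}

\begin{proof}[Proof of Corollary~\ref{fixed}]
Put $u=\log n$ and $\lambda_n=u^7$.

For the first assertion, let $i=\lceil u\rceil$ and $k=\lfloor u^{15}\rfloor$. For $z\in2^{2-i}\ZZ^2\cap[0,1)^2$, let $S_z=z+[0,2^{-k}]^2$. Consider the event that both of the following hold:
\begin{itemize}
\item $\phi_{i,k}\ge2\lambda_n$ on $S_z$;
\item $S_z$ is crossed from left to right by a path of $\LL_n$ with at most $N^{1+C/u}$ edges, at whose vertices $\phi_{k,n}\ge-\lambda_n$.
\end{itemize}
By condition~(\ref{growth}) (growth), the variance of $\phi_{i,k}$ is much larger than $\lambda_n^2$. By Lemma~\ref{regul}, its oscillation on $S_z$ has bounded mean. So the first requirement has probability $1/2+o(1)$. The second has probability $1-o(1)$, by Theorem~\ref{main} for the zoomed sequence.

These events are independent for different $z$, by condition~(\ref{range}) (finite range), and their number tends to infinity. With probability tending to one, one of them occurs together with $\Reg_i$. On the corresponding path $\phi_n\ge\lambda_n-C_0i\ge-\lambda$. Its ends are at least $N2^{-k}$ lattice steps apart.

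For the second assertion, condition~(\ref{growth}) gives an index $j\le C$ with $\kappa_j(0)\ge c$. Let $X$ be the integral of $\psi_j$ over the $1$-neighborhood of $R$, and let $f(x)=\EE[X\phi_n(x)]$. By conditions~(\ref{range}) and~(\ref{reg}), we have $f\ge c$ on $R$ and $\Var X\le C$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, for any event $E$ and $t>0$,
$$\PP[\phi_n\in E]\ge\PP[\phi_n+tf\in E]^2\,e^{-t^2\Var X}.$$
Take $E=\{D_n(R,\lambda)\le N^{1+C/u}\}$ and $t=(\lambda_n+|\lambda|)/c$. By Theorem~\ref{main}, the probability on the right-hand side tends to one.
\end{proof}

\section{Proof of the applications}\label{proofapps}

\begin{proof}[Proof of Corollary~\ref{star}]
Cutting the integral at the multiples of $\log2$ shows that the field has the law of $\phi_n$, with
$$\kappa_j(x)=\int_0^{\log2}k(e^sx)\,ds\qquad\text{for all }j.$$
This kernel is positive definite and Lipschitz, so $\psi_j$ has a continuous version. Conditions~(\ref{sym}) (symmetry), (\ref{range}) (positivity and finite range) and~(\ref{reg}) (regularity) are inherited from $k$. Condition~(\ref{growth}) (growth) holds because $\kappa_j(0)=\log2$.
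\end{proof}

\begin{proof}[Proof of Corollary~\ref{mbrw}]
If $q$ divides $j$, then
$$\kappa_j(x)=q\log2\,(1-|x_1|)_+(1-|x_2|)_+ ,$$
and otherwise $\kappa_j=0$. These kernels are Lipschitz, non-negative and symmetric, and they vanish for $|x|\ge1$. Moreover $\sum_{i\le j<k}\kappa_j(0)\ge(k-i-q)\log2$. The four conditions thus hold with $\Gamma=2q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and A. Burchard, \emph{H\"older regularity and dimension bounds for random curves}, Duke Math. J. 99 (1999).

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, \emph{First passage percolation has sublinear distance variance}, Ann. Probab. 31 (2003).

\bibitem{Besicovitch} A. S. Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. 27 (1952).

\bibitem{BDG} M. Biskup, J. Ding and S. Goswami, \emph{Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field}, Comm. Math. Phys. 373 (2020).

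\bibitem{Chatterjee} S. Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem{DG} V. Dewan and D. Gayet, \emph{Random pseudometrics and applications}, arXiv:2004.05057.

\bibitem{DGw} J. Ding and E. Gwynne, \emph{Up-to-constants comparison of Liouville first passage percolation and Liouville quantum gravity}, Sci. China Math. 66 (2023).

\bibitem{DL} J. Ding and L. Li, \emph{Chemical distances for percolation of planar Gaussian free fields and critical random walk loop soups}, Comm. Math. Phys. 360 (2018); arXiv:1605.04449.

\bibitem{DW} J. Ding and M. Wirth, \emph{Percolation for level-sets of Gaussian free fields on metric graphs}, Ann. Probab. 48 (2020); arXiv:1807.11117.

\bibitem{DZ} J. Ding and F. Zhang, \emph{Non-universality for first passage percolation on the exponential of log-correlated Gaussian fields}, Probab. Theory Related Fields 171 (2018).

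\bibitem{DRS} A. Drewitz, B. R\'ath and A. Sapozhnikov, \emph{On chemical distances and shape theorems in percolation models with long-range correlations}, J. Math. Phys. 55 (2014).

\bibitem{GZ} Y. Gao and F. Zhang, \emph{On the chemical distance exponent for the two-sided level-set of the 2D Gaussian free field}, arXiv:2011.04955.

\bibitem{GM} E. Gwynne and J. Miller, \emph{Local metrics of the Gaussian free field}, Ann. Inst. Fourier 70 (2020).

\bibitem{MRV} S. Muirhead, A. Rivera and H. Vanneuville, \emph{The phase transition for planar Gaussian percolation models without FKG}, Ann. Probab. 51 (2023).

\bibitem{Nelson} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973).

\bibitem{NV} I. Nourdin and F. Viens, \emph{Density formula and concentration inequalities with Malliavin calculus}, Electron. J. Probab. 14 (2009).

\bibitem{Peretz} T. Peretz, \emph{Chemical distance for the level sets of the Gaussian free field}, arXiv:2501.02881.

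\bibitem{Pitt} L. D. Pitt, \emph{Positively correlated normal variables are associated}, Ann. Probab. 10 (1982).

\bibitem{Tassion} V. Tassion, \emph{Crossing probabilities for Voronoi percolation}, Ann. Probab. 44 (2016).

\bibitem{Vernotte} D. Vernotte, \emph{Chemical distance in the supercritical phase of planar Gaussian fields}, arXiv:2312.14205.

\end{thebibliography}

\end{document}
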